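\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Flatness and edge models of electrical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

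\begin{abstract}
We prove that the electrical Lie algebra of edge type attached to any Kac--Moody algebra $\g$ is a flat deformation of the nilpotent part of $\g$, for all values of the parameters. It embeds into the formal completion of $\g$ when $\g$ is symmetrizable, and into $\g$ itself when $\g$ is affine. In general the completion cannot be avoided: we exhibit an electrical Lie algebra of simply laced type $\g$ that has no nonzero homomorphism to $\g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Lam and Pylyavskyy \cite{LP} obtained electrical Lie algebras by deforming the Serre relations, and conjectured that in finite type the deformation preserves the dimension. Su \cite{Su} proved this for the classical types. Berenstein, Gainutdinov and Gorbounov \cite{BGG} extended the construction to Kac--Moody algebras and allowed one parameter for each edge of the diagram. This paper studies their algebras for arbitrary parameters.

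Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Let $\g=\n_-\oplus\h\oplus\n$ be the Kac--Moody algebra defined by the Chevalley--Serre relations, with generators $e_i,f_i$, coroots $h_i$ and $a_{ij}=\alpha_j(h_i)$. Put $\fb=\h\oplus\n$ and $\fb_-=\h\oplus\n_-$. Let $E$ be the set of edges $\{i,j\}$ such that $a_{ij}=-1$ or $a_{ji}=-1$.

\begin{definition}[\cite{BGG}]
For $\bb=(b_{ij})\in\CC^E$, the \emph{electrical Lie algebra of edge type} $\g^{(\bb)}$ has generators $u_i$, $i\in I$, and relations
\begin{equation}\label{eq:rel}
(\ad u_i)^{1-a_{ij}}(u_j)=-2\delta_{a_{ij},-1}\,b_{ij}u_i\qquad(i\ne j).
\end{equation}
An \emph{edge model} is a subalgebra of $\g$ isomorphic to $\g^{(\bb)}$. The set of all $\bb$ for which one exists is denoted by $\mathcal V_A$.
\end{definition}

Call $\bb$ a \emph{vertex parameter} if there is $(a_i)\in\CC^I$ with $b_{ij}=a_{ji}a_ia_j$ whenever $a_{ij}=-1$. In that case the elements $e_i+a_ih_i-a_i^2f_i$ satisfy \eqref{eq:rel}, they generate an edge model, and $\g^{(\bb)}$ is a flat deformation of $\n$. This is the main result of \cite{BGG} (Theorems 1.2 and 1.3 there). Vertex parameters form a set of dimension at most $|I|$, while $|E|$ can be as large as $\binom{|I|}2$. Problem 1.6 of \cite{BGG} asks for a description of $\mathcal V_A$.

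Zhou \cite{Z} recently proved that $\mathcal V_A=\CC^E$ in finite type, and related these subalgebras to the model wonderful variety. Some families of infinite type, including the cycles $A_n^{(1)}$, are treated in \cite{BGG}. For simply laced finite and affine diagrams, a related presentation by extremal elements was studied by Draisma and in 't panhuis \cite{DP}.

Our first result removes the restriction on the parameters from the flatness theorem. We filter $\g^{(\bb)}$ by the length of brackets in the generators.

\begin{theorem}\label{th:flat}
For every generalized Cartan matrix $A$, symmetrizable or not, and every $\bb\in\CC^E$, the assignment $e_i\mapsto u_i$ defines an isomorphism $\n\cong\gr\g^{(\bb)}$.
\end{theorem}

We prove Theorem \ref{th:flat} in Section \ref{sec:flat} by a reduction to rank three.

Let $\hat\fb_-=\h\oplus\prod_{\alpha>0}\g_{-\alpha}$, and let $\hat\g=\hat\fb_-\oplus\n$ be the formal completion of $\g$. For a monomial $m=\prod b_{ij}^{m_{ij}}$ put $\gamma(m)=\sum m_{ij}(\alpha_i+\alpha_j)$.

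\begin{theorem}\label{th:formal}
Let $A$ be symmetrizable. There are elements $x_{i,m}\in\g_{\alpha_i-\gamma(m)}$, indexed by $i\in I$ and the monomials $m\ne1$, such that for every $\bb\in\CC^E$ the assignment
$$u_i\mapsto e_i+\sum_m m(\bb)\,x_{i,m}$$
defines an embedding $\g^{(\bb)}\hookrightarrow\hat\g$. Moreover, $\hat\g=\hat\fb_-\oplus\g^{(\bb)}$ as vector spaces.
\end{theorem}

In finite type $\hat\g=\g$, and we recover \cite[Theorem A]{Z}. The proof, in Section \ref{sec:formal}, rests on a vanishing theorem for $H_2(\n,\n)$ established in the Appendix.

In affine type the completion is not needed.

\begin{theorem}\label{th:affine}
If every component of $A$ is of finite or affine type, twisted or not, then $\mathcal V_A=\CC^E$.
\end{theorem}

We prove Theorem \ref{th:affine} in Section \ref{sec:affine}.

These results suggest that $\mathcal V_A=\CC^E$ for all $A$. This is false, even for simply laced $A$, and even though an edge model is not required to respect any filtration.

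\begin{theorem}\label{th:counter}
Let $I=I_1\sqcup I_2\sqcup I_3\sqcup I_4$, where $|I_1|=|I_4|=25$ and $|I_2|=|I_3|=2$. For distinct $i\in I_r$ and $j\in I_s$, put $a_{ij}=-1$ if $|r-s|\le1$ and $a_{ij}=0$ otherwise. Let $\bb(t)$ be equal to $t$ on one edge between $I_2$ and $I_3$, and to $1$ on all other edges. Then $\bb(t)\in\mathcal V_A$ if and only if $t=1$. For $t\ne1$, every homomorphism $\g^{(\bb(t))}\to\g$ is zero.
\end{theorem}

We prove Theorem \ref{th:counter} in Section \ref{sec:counter}, using the results on centralizers in Section \ref{sec:central}.

Two questions remain open. We do not know whether Theorem \ref{th:formal} holds for non-symmetrizable $A$, and we do not determine $\mathcal V_A$ for every indefinite $A$.

\section{Centralizers in Kac--Moody algebras}\label{sec:central}

In this section $A$ is symmetrizable. We identify $\h$ with $\h^*$ by the standard invariant form $(\cdot,\cdot)$. Let $x\mapsto x^*$ be the antilinear anti-involution that exchanges $e_i$ and $f_i$ and fixes the real form of $\h$. Put $\langle x,y\rangle=(x,y^*)$ and $\|x\|^2=\langle x,x\rangle$. This Hermitian form is positive definite on the root spaces \cite[Theorem 11.7]{Kac}, but may be indefinite on $\h$. The operator $\ad x^*$ is adjoint to $\ad x$, and $[x,y^*]=\langle x,y\rangle\alpha$ for $x,y\in\g_\alpha$.

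The following inequality controls the indefinite part of the form. It varies a familiar identity for vectors in Kac's fundamental set, and is also used in the Appendix.

\begin{lemma}\label{le:ineq}
Let $K\subset I$ be connected, and let $\gamma=\sum_{i\in K}\gamma_i\alpha_i$ with real $\gamma_i>0$ and $(\gamma,\alpha_i)\le0$ for $i\in K$. Suppose that $\gamma=\sum_j\beta_j$ with $\beta_j\in\sum_i\RR_{\ge0}\alpha_i$. Then for all $t_j\in\CC$,
$$\Big\|\sum_jt_j\beta_j\Big\|^2\ge\sum_j|t_j|^2(\gamma,\beta_j).$$
If equality holds, there is $t\in\CC$ such that $\sum_jt_j\beta_j=t\gamma$, and $t_j=t$ whenever $(\gamma,\beta_j)<0$.
\end{lemma}

\begin{proof}
Write $\beta_j=\sum_in_{ij}\alpha_i$ and $s_i=\gamma_i^{-1}\sum_jn_{ij}t_j$. The left side minus the right side equals
$$-\sum_{i<k}(\alpha_i,\alpha_k)\gamma_i\gamma_k|s_i-s_k|^2-\sum_{i,j}(\gamma,\alpha_i)n_{ij}|t_j-s_i|^2 .$$
Every term contributes nonnegatively, and both assertions follow.
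\end{proof}

For $K\subset I$, let $\g_K$ be generated by the $e_i,f_i$ with $i\in K$, and let $W_K$ be its Weyl group. Put $\fl_K=\g_K+\h$, $\p_K^+=\fl_K+\n$ and $\p_K^-=\fl_K+\n_-$. Thus $\p_K^\pm=\fl_K\ltimes\fu_K^\pm$, where $\fu_K^\pm$ is the sum of the remaining root spaces. Let $G_K$ be the group of automorphisms of $\g$ generated by the adjoint torus and by $\exp(\CC\ad e_i)$, $\exp(\CC\ad f_i)$ for $i\in K$. Put $G=G_I$. Let $K^\perp$ be the set of vertices that are neither in $K$ nor adjacent to $K$.

\begin{proposition}\label{pr:central}
Let $X\subset I$ be nonempty, with all components of indefinite type. Let $\fa\subset\g_X$ be a finitely generated subalgebra, no $G_X$-conjugate of which lies in $\p_K^-$ with $K\subsetneq X$.

(a) No nonzero element of $\fu^+_{X\cup X^\perp}$ commutes with $\fa$.

(b) There are $g\in G_X$ and $Z\subset X$ of finite type with the following property. For each component $X'$ of $X$, the centralizer of $\fa$ in $\g_{X'}$ meets $g\p_Z^-$ in a subalgebra of codimension at most $1$.
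\end{proposition}

The proof adapts Kempf's optimal gradings \cite{Ke}. For brackets of single root vectors, a related nonvanishing theorem is due to Marquis \cite{M}.

\begin{proof}
\emph{Step 1: an optimal grading.} Let $y_1,\dots,y_r$ generate $\fa$. A point $p\in\RR^X$ grades $\g$ by $\alpha_i(p)=p_i$ for $i\in X$ and $\alpha_i(p)=0$ otherwise. Let $\Omega$ be the set of $p\in\RR_{\ge0}^X$ for which some $G_X$-conjugate of the tuple $(y_k)$ has only components of degree $\le1$.

The set $\Omega$ contains all small $p\geq 0$. It lies in $[0,1]^X$, because $p_i>1$ would put a conjugate of $\fa$ in $\p^-_{X\setminus\{i\}}$. It is also closed. Indeed, for a given $p\ge0$ there is $\varepsilon>0$ such that no positive root has degree in $(1,1+\varepsilon]$. If $p'\in\Omega$ is close to $p$, then $p\le(1+\varepsilon)p'$ coordinatewise, so the conjugate that works for $p'$ works for $p$.

Put $\Phi(p)=\sum_\alpha e^{-\alpha(p)}$, the sum being over the positive imaginary roots of $\g_X$. This function is convex, lower semicontinuous, $W_X$-invariant, and finite on $\RR_{>0}^X$. For $p\ge0$ let $Z=\{i\in X:p_i=0\}$. If $Z$ is not of finite type, then $\Phi(p)=\infty$. If it is, then $p$ is the average of the $W_Z$-orbit of a point of $\RR_{>0}^X$, so $\Phi$ is finite and smooth near $p$.

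Let $p$ minimize $\Phi$ on $\Omega$. Then $Z$ is of finite type. After a conjugation, all $y_k$ have degree $\le1$. Let $\beta$ be the multiple of $-d\Phi_p=\sum_\alpha e^{-\alpha(p)}\alpha$ with $\beta(p)=1$. Each component of $X$ has an imaginary root with full support that pairs negatively with all its simple roots \cite[Theorem 5.6]{Kac}. Grouping $\alpha$ with $s_i\alpha$ in the sum, we obtain
\begin{equation}\label{eq:beta}
\beta\in\sum_{i\in X}\RR_{>0}\alpha_i,\qquad(\beta,\alpha_i)=0\ \ (i\in Z),\qquad(\beta,\alpha_i)<0\ \ (i\in X\setminus Z).
\end{equation}

\emph{Step 2: semistability.} Let $y$ be the tuple of degree $1$ components of the $y_k$. It lies in a finite-dimensional representation of the reductive group $G_Z$. We claim that for every $l\in G_Z$ the convex hull of the weights of $ly$ contains $\beta$.

Suppose not. Separating $\beta$ from this hull and adding a multiple of $p$, we find $q\in\RR^X$ with $\beta(q)>0$ and $\alpha(q)<0$ for all weights $\alpha$ of $ly$. Changing $l$ and $q$ by an element of $W_Z$, we may assume that $q_i\ge0$ for $i\in Z$. Then $p+\varepsilon q\in\Omega$ and $\Phi(p+\varepsilon q)<\Phi(p)$ for small $\varepsilon>0$. This contradiction proves the claim.

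Only finitely many convex hulls occur, and they are rational polytopes. We may therefore replace $\beta$ by a nearby rational point that lies in all of them and still satisfies \eqref{eq:beta}. By the Hilbert--Mumford criterion, $y$ is semistable for the rational character $\beta$ of $G_Z$. By the Kempf--Ness theorem \cite{KN}, the closure of the projective orbit of $y$ contains a point at which the moment map equals $\beta$. In other words, it contains a tuple $(v_1,\dots,v_r)$ with $\sum_k[v_k,v_k^*]=\beta$. For $x=\sum_{\alpha>0} x_\alpha\in\n$ this gives
\begin{equation}\label{eq:KN}
\sum_k\|[v_k,x]\|^2=\sum_k\|[v_k^*,x]\|^2-\sum_\alpha(\beta,\alpha)\|x_\alpha\|^2 .
\end{equation}

\emph{Step 3: kernels.} The top degree component of an element commuting with $\fa$ commutes with $y$. On any finite-dimensional $G_Z$-stable subspace of $\g$, the joint kernel of $y$ has dimension at most that of the joint kernel of the $v_k$, by semicontinuity.

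For (a), consider the sum of the root spaces in $\fu^+_{X\cup X^\perp}$ with a given degree and given coefficients outside $X$. It is finite-dimensional and $G_Z$-stable. Its roots involve a neighbor of $X$, so they satisfy $(\beta,\alpha)<0$. For $x\neq0$ in this space the $[v_k^*,x]$ lie in $\n$, and the right side of \eqref{eq:KN} is positive. Since $\ad\fa$ preserves the coefficients outside $X$, this proves (a).

For (b), let $x\in\g_{X'}$ be nonzero, homogeneous of degree $d>0$, and commute with all $v_k$. All roots of positive degree in $\g_{X'}$ satisfy $(\beta,\alpha)<0$. If $d\ne1$, then $[v_k^*,x]$ has no component in $\h$, and \eqref{eq:KN} gives a contradiction. So $d=1$.

Let $v_{k\alpha}$ be the root components of $v_k$. For the roots $\alpha$ of $\g_{X'}$ put $n_\alpha=\sum_k\|v_{k\alpha}\|^2$, and put $t_{k\alpha}=\langle x_\alpha,v_{k\alpha}\rangle/n_\alpha$ when $n_\alpha\ne0$. The $X'$-part of $\beta$ is $\sum n_\alpha\alpha$, and the $\h$-component of $[x,v_k^*]$ is $\sum t_{k\alpha}n_\alpha\alpha$. Lemma \ref{le:ineq} and the Cauchy--Schwarz inequality give
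$$\sum_k\|[v_k^*,x]\|^2\ge\sum_{k,\alpha}|t_{k\alpha}|^2n_\alpha(\beta,\alpha)\ge\sum_\alpha(\beta,\alpha)\|x_\alpha\|^2 .$$
By \eqref{eq:KN}, both inequalities are equalities. Hence $t_{k\alpha}=t_k$ is independent of $\alpha$, and $\|x_\alpha\|^2=n_\alpha\sum_k|t_k|^2$ for all $\alpha$. Moreover, $v_{k\alpha}\in\CC x_\alpha$. It follows that the $\g_{X'}$-component of $v_k$ is $\bar t_kx/\sum_j|t_j|^2$. These components are not all zero, so $x$ is unique up to a scalar.

Thus the top components of positive degree of the centralizer span a space of dimension at most $1$. The elements of $\g_{X'}$ of degree $\le0$ lie in $\p_Z^-$, and (b) follows.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{th:flat}}\label{sec:flat}

We lift the identities among the Serre relations, in the spirit of \cite{BG}. Let $\ff$ be the free Lie algebra on $x_i$, $i\in I$, and let $\fr$ be the kernel of $\ff\to\n$. The ideal $\fr$ is minimally generated by the elements $r_{ij}=(\ad x_i)^{1-a_{ij}}x_j$, where we keep only one of $r_{ij},r_{ji}$ if $a_{ij}=0$. Let $M$ be the free $U(\ff)$-module on symbols $y_{ij}$ of the same weights as the $r_{ij}$. Define a map of $U(\ff)$-modules
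$$d_\bb:M\to\ff,\qquad y_{ij}\mapsto r_{ij}+2\delta_{a_{ij},-1}b_{ij}x_i .$$
Its cokernel is $\g^{(\bb)}$. We grade $M$ and $\ff$ by height; then $d_\bb-d_0$ lowers the height.

Call $\bb$ \emph{flat} if every homogeneous element of $\ker d_0$ is the leading term of an element of $\ker d_\bb$. Since $\gr\ker d_\bb\subset\ker d_0$, flatness is equivalent to
\begin{equation}\label{eq:rank}
\rk(d_\bb|M_{\le N})\le\rk(d_0|M_{\le N})\quad\text{for all }N,
\end{equation}
and then these ranks are equal. In particular, flatness is a Zariski closed condition.

Suppose that $\bb$ is flat. Subtracting elements of $\ker d_\bb$, we can write any nonzero element of the image as $d_\bb(z)$, where the leading term of $z$ is not in $\ker d_0$. Hence $\gr d_\bb(M)=\fr$ and $\gr\g^{(\bb)}=\n$. It remains to show that every $\bb$ is flat.

Vertex parameters are flat. Indeed, by \cite[Theorem 1.2]{BGG} the space $\ff_{\le N}/d_\bb(M_{\le N})$ maps onto the span of the brackets of length $\le N$ in the elements $e_i+a_ih_i-a_i^2f_i$. Taking leading terms shows that this span has dimension at least $\dim\n_{\le N}$, which gives \eqref{eq:rank}.

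If $|I|\le3$, the vertex parameters are dense in $\CC^E$, because $(a_1,a_2,a_3)\mapsto(a_1a_2,a_1a_3,a_2a_3)$ is dominant. So every $\bb$ is flat in rank at most three.

Now let $I$ be arbitrary. The minimal free differential graded Lie resolution of $\n$ is generated in homological degree $k$ by a copy of $H_{k+1}(\n)$; see \cite{Q}. Its part in degrees $1$ and $0$ is $d_0:M\to\ff$. Exactness in degree $1$ says that the $U(\ff)$-module $\ker d_0$ is generated by
\begin{itemize}
\item the elements $d_0(z)z'+d_0(z')z$ with $z,z'\in M$ homogeneous, and
\item weight vectors whose weights occur in $H_3(\n)$.
\end{itemize}
An element of the first kind lifts to $d_\bb(z)z'+d_\bb(z')z\in\ker d_\bb$.

By Kumar's theorem \cite{Ku}, which does not assume symmetrizability, the trivial $\g$-module has a resolution whose $k$-th term is the sum of the Verma modules of highest weights $w\rho-\rho$, $\ell(w)=k$. So the weights of $H_3(\n)$ have the form $\rho-w\rho$ with $\ell(w)=3$, and each involves at most three simple roots. A generator of the second kind therefore belongs to a subdiagram of rank at most three, where it lifts.

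Since $\gr\ker d_\bb$ is a submodule, it equals $\ker d_0$. The theorem is proved.\qed

\subsection{Proof of Theorem \ref{th:formal}}\label{sec:formal}

Any solution of \eqref{eq:rel} with $u_i\in e_i+\hat\fb_-$ defines an embedding whose image is complementary to $\hat\fb_-$. Indeed, for the height filtration the composite $\n\cong\gr\g^{(\bb)}\to\gr\hat\g$ is the inclusion of $\n$. So we only have to construct a solution.

Let $R=\CC[b_{ij}]$, graded by $\deg m=\gamma(m)$. List the monomials $m_0=1,m_1,m_2,\dots$ in order of nondecreasing total degree. Let $R_k$ be the quotient of $R$ by the span of $m_{k+1},m_{k+2},\dots$.

A \emph{solution over $R_k$} is a tuple of elements $u_i\in R_k\otimes\g$ of degrees $\alpha_i$, with constant terms $e_i$, satisfying \eqref{eq:rel}. A \emph{gauge transformation} is a product of automorphisms $\exp\ad(m z)$ with $m\ne1$ and $z\in\g_{-\gamma(m)}$. A solution is \emph{regular at $i$} if $u_i$ is a gauge transform of $e_i$, and \emph{regular} if this holds for all $i$. It suffices to extend a regular solution over $R_{k-1}$ to a regular solution over $R_k$.

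Put $m=m_k$ and $\gamma=\gamma(m)$, and choose homogeneous lifts of the $u_i$ to $R_k\otimes\g$. The relations fail by elements $m\theta_{ij}$ with $\theta_{ij}\in\g$. Let $\ff$ act on $\g$ through $\n$. Then $y_{ij}\mapsto\theta_{ij}$ defines a module map $M\to\g$.

By Section \ref{sec:flat}, the rank of $d_\bb|M_{\le N}$ is independent of $\bb$. Hence every element of $\ker d_0$ extends to an element of $\ker d_\bb$ that depends polynomially on $\bb$. Evaluating this identity on the lifts, we see that $M\to\g$ kills $\ker d_0$. We obtain an $\ff$-equivariant map
$$\theta:\fr\to\g$$
of weight $-\gamma$. Changing the lifts adds to $\theta$ the restriction of an arbitrary derivation $\ff\to\g$ of weight $-\gamma$. So the obstruction to extending the solution is the class of $\theta$ in $H^2(\n,\g)_{-\gamma}$.

Any extension is regular at each $i$ with $\gamma(h_i)\le1$, because $\g_{\alpha_i-\gamma}=[e_i,\g_{-\gamma}]$ for such $i$. We now distinguish two cases.

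\emph{Case 1: $\gamma(h_i)\le0$ for all $i$.} We show that $H^2(\n,\g)_{-\gamma}=0$. Every component of the support of $\gamma$ has at least three vertices. Otherwise the corresponding part of $\gamma$ would be $n(\alpha_i+\alpha_j)$ with $a_{ij}=-1$, giving $\gamma(h_i)=n>0$.

Since the weight of $r_{ij}$ involves only two simple roots, $H^2(\n,\fb)_{-\gamma}=0$. The module $\g/\fb$ is the graded dual of $\n$. Therefore $H^2(\n,\g)_{-\gamma}$ embeds into the dual of $H_2(\n,\n)_\gamma$.

If the support of $\gamma$ is connected, this space vanishes by Theorem \ref{th:vanish}. If not, write $\gamma=\gamma_1+\gamma_2$, where the supports are disjoint and not adjacent, and let $\n_1,\n_2$ be the corresponding subalgebras of $\n$. Each term of the K\"unneth formula has a factor $H_q(\n_s)_{\gamma_s}$ with $q\le2$. This factor vanishes because $\gamma_s$ involves at least three simple roots.

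\emph{Case 2: $\gamma(h_i)\ge1$ for some $i$.} Fix any such $i$. We first construct an extension that is regular at $i$. After a gauge transformation we may assume that $u_i=e_i$, and we lift it by $e_i$. For $j\ne i$, take the coefficient of $m$ in $u_j$ to be $f_i$ if $m=b_{ij}$, and $0$ otherwise. If $m=b_{ij}$, then $a_{ij}=-1$, since $\gamma(h_i)\geq1$. As $(\ad e_i)^2f_i=-2e_i$, we get $\theta(r_{ij})=0$ for all $j\neq i$.

Let $\fr_i\subset\fr$ be the ideal generated by these $r_{ij}$. By Lazard elimination, $\ff/\fr_i=\CC x_i\ltimes\mathfrak v$, where $\mathfrak v$ is freely generated by the elements $(\ad x_i)^sx_j$ with $j\ne i$ and $0\le s\le-a_{ij}$. The span of these elements is a module over $\g_{\{i\}}\cong sl_2$. So $\mathfrak v$ is a locally finite $sl_2$-module, and so is the kernel $\fr/\fr_i$ of the equivariant map $\mathfrak v\to\g$. The map $\theta:\fr/\fr_i\to\g$ commutes with $e_i$ and strictly lowers the $h_i$-weight. By $sl_2$-theory it is zero, and we have the required extension.

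Next we show that any two extensions differ by a transformation $\exp\ad(mz)$. Their difference is a derivation $D:\n\to\g$ of weight $-\gamma$, and we must prove that $D$ is inner. Put $\fu=\fu^+_{\{i\}}$. This algebra is generated by a finite-dimensional $sl_2$-module, so $H^1(\fu,\g)$ is locally finite over $sl_2$. The class of $D|_{\fu}$ is killed by $e_i$ and has negative $h_i$-weight, so it is zero. We may thus assume that $D|_\fu=0$.

Then $D(e_i)$ commutes with $\fu$. If $D(e_i)\ne0$, the last nonzero element $(\ad e_i)^sD(e_i)$ commutes with $\n$. It lies in $\n_-$, because $\gamma$ is not a multiple of $\alpha_i$. This is impossible by \cite[Lemma 1.5]{Kac}, so $D=0$.

Hence every extension is regular at every $i$ with $\gamma(h_i)\ge1$, and therefore regular. The theorem is proved.\qed

\subsection{Proof of Theorem \ref{th:affine}}\label{sec:affine}

We may assume that $A$ is connected. In finite type, Theorem \ref{th:formal} applies. In type $A_1^{(1)}$ there are no parameters. In type $A_n^{(1)}$, $n\ge2$, one can take $u_i=e_i+b_{i-1,i}f_{i-1}$, as in \cite[Theorem 1.10(c)]{BGG}, where this algebra is attributed to Lam and Postnikov.

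In the remaining affine types the diagram is a tree, and all its edges belong to $E$. If no $b_{ij}$ vanishes, then $\bb$ is a vertex parameter. So assume that $b_{ij}=0$ for some edge $\{i,j\}$.

If the series in Theorem \ref{th:formal} are finite at $\bb$, we are done. Suppose that they are not. The roots fall into finitely many classes modulo the null root $\delta$. Hence there are infinitely many monomials $m$ with $m(\bb)\ne0$ whose weights $\gamma(m)$ are congruent modulo $\RR\delta$. By Dickson's lemma, one of them properly divides another. Therefore
$$\delta=\sum_{\{k,l\}\in E}n_{kl}(\alpha_k+\alpha_l),\qquad n_{kl}\ge0,\quad n_{ij}=0 .$$

On a tree the $n_{kl}$ are determined by the labels of $\delta$, by removing leaves one at a time. The tables in \cite[Chapter 4]{Kac} show that an expression of this kind with a zero coefficient exists only in the types $B_l^{(1)}$ with $l$ even, and $D_l^{(1)}$, $D_{l+1}^{(2)}$ with $l$ odd. In these cases $\{i,j\}$ is a simple edge. Its removal leaves diagrams $J\ni i$ and $J'\ni j$, each of type $B_s$ ($s\ge2$) or $D_s$ ($s\ge3$), and $i,j$ are the nodes of their vector representations.

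Take the regular solution in $\g_J$ constructed in Section \ref{sec:formal}, and put $K=J\setminus\{i\}$. We claim that after a gauge transformation $u_k\in\g_K$ for all $k\in K$. Let $m$ be the first monomial such that $\gamma(m)$ involves $\alpha_i$ and some $x_{k,m}$ with $k\in K$ is nonzero. Then $e_k\mapsto x_{k,m}$ is a $1$-cocycle of $\n\cap\g_K$ of weight $-\gamma(m)$. It takes values in $\fu_K^-\cap\g_J$, which is the irreducible $\fl_K$-module of highest weight $-\alpha_i$.

By Kostant's theorem \cite{Ko}, the weights of the corresponding $H^1$ are $-\alpha_i-(1-a_{ki})\alpha_k$ with $k\in K$. None of them has the form $-\gamma(m)$. So the cocycle can be removed by a gauge transformation, and the claim follows after finitely many steps.

Do the same for $J'$, and specialize to $\bb$. All relations \eqref{eq:rel} now hold, except possibly the two between $u_i$ and $u_j$. Write $u_j=e_j+z_0+z_1$, where $z_s\in\n_-\cap\g_{J'}$ has $\alpha_j$-coefficient $-s$. The element $z_0$ commutes with $\g_J$. Each of $e_j$ and $z_1$ is zero or generates a vector representation of $\g_J$.

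By regularity, $u_i$ is conjugate in $\g_J$ to the long root vector $e_i$, whose square vanishes in the vector representation. Hence $(\ad u_i)^2u_j=0$, and symmetrically $(\ad u_j)^2u_i=0$. We have found a solution of \eqref{eq:rel} with $u_k\in e_k+\n_-$ for all $k$, and it defines an embedding into $\g$.\qed

\subsection{Proof of Theorem \ref{th:counter}}\label{sec:counter}

The tuple $\bb(1)$ is the vertex parameter given by $a_i=\sqrt{-1}$. It remains to show that a nonzero homomorphism $\phi:\g^{(\bb(t))}\to\g$ exists only if $t=1$.

Call a Lie algebra \emph{large} if it is generated by at least $25$ nonzero elements $v_i$ with $[v_i,[v_i,v_j]]=-2v_i$ for all $i\ne j$. A large algebra is perfect, and its nonzero quotients are large. We will often use the fact that $\fb$ and $\fb_-$ have no nonzero perfect subalgebras.

\begin{lemma}\label{le:large}
Let $\fc$ be a large Lie algebra.

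(a) Every homomorphism $\fc\to sl_5$ is zero.

(b) The algebra $\fc$ has no subalgebra of codimension $1$.

(c) If $\fc\subset\p_K^\pm$, then its projection to $\fl_K$ is a nonzero subalgebra of $\g_K$. Its projection to $\g_{K'}$ is zero for every component $K'$ of $K$ of finite or affine type.
\end{lemma}

\begin{proof}
(a) Suppose that $\fc\subset sl_5$. Any two generators $v_i,v_j$ belong to an $sl_2$-triple as its nilpotent elements. So for the trace form we have $(v_i,v_i)=0$ and $(v_i,v_j)\ne0$. Since $(\ad v_j)^2$ is self-adjoint, $(v_i,v_j)=(v_j,v_k)$ for $i,k\ne j$. Thus the Gram matrix has zero diagonal and equal nonzero entries elsewhere. It is invertible, which is impossible since $\dim sl_5=24$.

(b) A subalgebra of codimension $1$ gives a homomorphism $\fc\to\CC[[z]]\partial_z$ under which the elements outside the subalgebra do not vanish at $z=0$; see \cite{GS}. After a change of coordinate, some $v_i$ maps to $\partial_z$. The relations then force every $v_j$ to map to a vector field of degree at most $2$. We get a nonzero homomorphism to $sl_2$, contrary to (a).

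(c) The first assertion holds because $\fc$ is perfect. Our diagram has no three pairwise non-adjacent vertices. So its connected subdiagrams of finite or affine type are among $A_s$ and $A_s^{(1)}$ with $s\le4$. Now apply (a), using evaluation homomorphisms in the affine case.
\end{proof}

\begin{lemma}\label{le:commute}
Let $\fa,\fc\subset\g$ be commuting large subalgebras. Suppose that $\fa\subset\p_X^-$, and that no $G_X$-conjugate of $\fa$ lies in $\p_K^-$ with $K\subsetneq X$. Then
$$\fa\subset\g_X+\fu^-_{X\cup X^\perp},\qquad\fc\subset\g_{X^\perp}+\fu^-_{X\cup X^\perp}.$$
\end{lemma}

\begin{proof}
The first inclusion holds because $\fa$ is perfect. By Lemma \ref{le:large}(c) and minimality, $X$ is nonempty and all its components are indefinite. So Proposition \ref{pr:central} applies to the projection $\bar\fa\subset\g_X$ of $\fa$.

Grade $\g$ by the sum of the coefficients outside $X\cup X^\perp$. The top component of an element of $\fc$ commutes with $\bar\fa$. Proposition \ref{pr:central}(a) therefore gives $\fc\subset\p^-_{X\cup X^\perp}$.

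Let $X'$ be a component of $X$. The projection of $\fc$ to $\g_{X'}$ commutes with $\bar\fa$. If it were nonzero, it would be large. By Proposition \ref{pr:central}(b) and Lemma \ref{le:large}(b), it would then lie in a conjugate of $\p_Z^-$ with $Z$ of finite type. This contradicts Lemma \ref{le:large}(c).
\end{proof}

Put $S=I_1\cup I_2$ and $T=I_3\cup I_4$. Let $\fa_1,\fa_S,\fa_T,\fa_4$ be the subalgebras generated by the $\phi(u_i)$ with $i$ in $I_1,S,T,I_4$, respectively. The edges with $b_{ij}\ne0$ form a connected graph on $I$. So by \eqref{eq:rel}, a homomorphism that kills one generator kills all of them. Hence these four subalgebras are large. Also
$$[\fa_1,\fa_T]=[\fa_S,\fa_4]=0 .$$
Fix a diagram automorphism $\sigma$ that exchanges $I_r$ and $I_{5-r}$. It acts on $[\g,\g]$, which contains the image of $\phi$.

\emph{Step 1: after composing $\phi$ with an element of $G$, and possibly with $\sigma$, we have}
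\begin{equation}\label{eq:minus}
\fa_1\subset\p^-_{I_1},\qquad\fa_S\subset\p^-_S,\qquad\fa_T\subset\p^-_T,\qquad\fa_4\subset\p^-_{I_4}.
\end{equation}
Conjugate so that $\fa_1\subset\p_X^-$ with $X$ minimal. By Lemma \ref{le:commute}, $\fa_T\subset\p^-_{X^\perp}$. Next conjugate by $G_{X^\perp}$ so that $\fa_4\subset\p_Y^-$ with $Y\subset X^\perp$ minimal. The inclusions of Lemma \ref{le:commute} show that this preserves the two previous inclusions. Applying the lemma again gives $\fa_S\subset\p^-_{Y^\perp}$.

The sets $X,Y$ are nonempty, and $S,T$ are complete graphs. So, up to $\sigma$, we have $X\subset Y^\perp\subset S$ and $Y\subset X^\perp\subset T$.

Suppose that $X$ meets $I_2$. Then $X^\perp\subset I_4$, and the image of $\phi$ lies in $\p^-_{S\cup I_4}$. Its projection to $\g_S$ kills $\fa_T$ but not $\fa_S$, which is impossible. Thus $X\subset I_1$, and likewise $Y\subset I_4$. This proves \eqref{eq:minus}.

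\emph{Step 2: after a further conjugation, $\fa_S\subset\g_S$ and $\fa_T\subset\g_T$.} Apply Step 1 to the composite of $\phi$ with the Chevalley involution. We obtain $g\in G$ and $\tau\in\{1,\sigma\}$ such that
$$\fa_1\subset g\p^+_{\tau I_1},\qquad\fa_S\subset g\p^+_{\tau S},\qquad\fa_T\subset g\p^+_{\tau T},\qquad\fa_4\subset g\p^+_{\tau I_4}.$$
We use the Birkhoff decomposition $G=\bigcup_wB_-wB_+$ of \cite{PK}. Conjugation by $B_-$ preserves \eqref{eq:minus}, so we may assume that $g$ represents an element $w$ of the Weyl group.

The projection of $\fa_1$ to $\g_{I_1}$ is large and lies in $\fl_{I_1}\cap w\p^+_{\tau I_1}$. This intersection is $W_{I_1}$-conjugate to a standard positive parabolic subalgebra of $\fl_{I_1}$, by \cite[Proposition 3.12]{Kac}. By Lemma \ref{le:large}(c), its Levi factor is not of finite type. Hence there is a positive imaginary root $\beta$ of $\g_{I_1}$ such that $w^{-1}\beta$ is a root of $\g_{\tau I_1}$.

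The Weyl group orbit of $\beta$ contains a unique antidominant root $\beta_0$ \cite[Proposition 5.2]{Kac}. It is reached from $\beta$ by $W_{I_1}$, and from $w^{-1}\beta$ by $W_{\tau I_1}$. Comparing supports gives $\tau=1$. It also follows that $w\in W_{I_1}\operatorname{Stab}(\beta_0)W_{I_1}$.

The stabilizer of $\beta_0$ is generated by the simple reflections that fix it \cite[Proposition 3.12]{Kac}. Since $(\beta_0,\alpha_i)<0$ for $i\in I_2$, we get $w\in W_{I\setminus I_2}$. The same argument for $\fa_4$ gives $w\in W_{I\setminus I_3}$. Thus $w\in W_{I_1\cup I_4}$, and
$$\fa_S\subset\p_S^-\cap\p^+_{S\cup I_4}=\fl_S+(\n_-\cap\g_{I_4}).$$
As $\fa_S$ is perfect, $\fa_S\subset\g_S$. Symmetrically, $\fa_T\subset\g_T$.

\emph{Step 3: a rank condition.} Write $u_i$ for $\phi(u_i)$. Let $D$ be the derivation of $\g_S$ that multiplies a root vector by the sum of its coefficients in $I_2$. For $j\in I_3$, let $\eta_j$ be the $\h$-component of $u_j$. It lies in the span of the $h_k$ with $k\in T$. So it acts on $\g_S$ as $\lambda_jD$ for some scalar $\lambda_j$.

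Let $i\in I_2$. In the relation $[u_i,[u_i,u_j]]=-2b_{ij}u_i$, take the component whose weights involve no simple root from $T$. It reads $[u_i,[u_i,\eta_j]]=-2b_{ij}u_i$, that is,
$$\lambda_j[u_i,Du_i]=2b_{ij}u_i .$$
Since $u_i\ne0$, each row of the matrix $(b_{ij})_{i\in I_2,\,j\in I_3}$ is proportional to $(\lambda_j)$. Its determinant $\pm(t-1)$ is therefore zero. The theorem is proved.\qed

\section{Appendix: A vanishing theorem}

We keep the notation of Section \ref{sec:central}.

\begin{theorem}\label{th:vanish}
Let $A$ be symmetrizable. Let $\gamma$ be a sum of simple roots whose support is connected and has at least three vertices. If $(\gamma,\alpha_i)\le0$ for all $i$, then $H_2(\n,\n)_\gamma=0$.
\end{theorem}

The method is the Nakano identity for a K\"ahler metric, as used by Teleman \cite{T}, Fishel, Grojnowski and Teleman \cite{FGT}, and Slofstra \cite{Sl}. Their vanishing theorems concern affine algebras or weights with affine support. Lemma \ref{le:ineq} allows us to handle the indefinite form on $\h$. We derive the required identity in full.

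\begin{proof}
We work over $\RR$, and may assume that $I$ is the support of $\gamma$. Let $P:\g\to\n$ be the projection. Let $(z_a)$ be an orthonormal basis of $\n$ consisting of root vectors, with roots $\beta_a$. Write $|x|$ for the height of a root vector $x$, and define
$$\nabla_xy=\frac{|y|}{|x|+|y|}[x,y].$$
Then $\nabla_xy-\nabla_yx=[x,y]$. The operator $P\ad x^*$ on $\n$ is adjoint to $\ad x$ for $\langle\cdot,\cdot\rangle$. It is adjoint to $\nabla_x$ for the form $\langle y,y'\rangle'=|y|\langle y,y'\rangle$.

Give $C_k=\Lambda^k\n\otimes\n$ the inner product that uses $\langle\cdot,\cdot\rangle'$ on the exterior factors and $\langle\cdot,\cdot\rangle$ on the last factor. For $x\in\n$, let $\pi(x)$ act by $\nabla_x$ on the exterior factors and by $\ad x$ on the last one. Its adjoint $\pi(x^*)$ acts by $P\ad x^*$ on all factors. Let $\pi(h)$, $h\in\h$, be the natural action. Put $D_a=\pi(z_a)$ and $F_a=\pi(z_a^*)$.

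Let $\iota_x$ be the contraction with $\langle x,\cdot\rangle$, put $\iota_a=\iota_{z_a}$, and let $\epsilon_a$ be exterior multiplication by $z_a$. The boundary map and its adjoint are
$$\partial=\sum_aD_a\iota_a,\qquad\partial^\dagger=\sum_a|z_a|^{-1}\epsilon_aF_a .$$
The weight spaces are finite-dimensional. So it suffices to show that a chain $c\in C_2$ of weight $\gamma$ with $\partial c=\partial^\dagger c=0$ is zero.

\emph{Step 1: the Nakano identity.} Put $c_a=\iota_ac$ and $c_{[a,b]}=\iota_{[z_a,z_b]}c$. Then $\iota_bF_ac=F_ac_b+c_{[a,b]}$, and
\begin{align*}
\|\partial c\|^2&=\sum_{a,b}\langle F_aD_bc_b,c_a\rangle,\\
\|\partial^\dagger c\|^2&=\sum_a\frac{\|F_ac\|^2}{|z_a|}-\sum_{a,b}\langle F_ac_b+c_{[a,b]},\,F_bc_a-c_{[a,b]}\rangle .
\end{align*}
Separating the components of $[z_a^*,z_b]$ in $\n_-$, $\n$ and $\h$ gives
$$\sum_{a,b}\langle\pi([z_a^*,z_b])c_b,c_a\rangle=-2\sum_{a,b}\langle F_ac_b,c_{[a,b]}\rangle-\sum_a(\beta_a,\gamma-\beta_a)\|c_a\|^2 .$$
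With $\Theta_{ab}=[F_a,D_b]-\pi([z_a^*,z_b])$, these three formulas combine to
\begin{equation}\label{eq:nakano}
0=\sum_a\frac{\|F_ac\|^2}{|z_a|}+\sum_{a,b}\|c_{[a,b]}\|^2+\sum_a(\beta_a-\gamma,\beta_a)\|c_a\|^2+\sum_{a,b}\langle\Theta_{ab}c_b,c_a\rangle .
\end{equation}

\emph{Step 2: the curvature term.} On $C_1=\n\otimes\n$, the operator $\Theta_{ab}$ is the sum of an operator on the first factor and an operator on the second. For $f=z_a^*$ and $x=z_b$, the first one sends $y$ to
$$P[f,\nabla_xy]-\nabla_xP[f,y]-\nabla_{P[f,x]}y-P[(1-P)[f,x],y].$$
The antisymmetrization of this expression in $x,y$ is
$$P\big([f,[x,y]]-[x,[f,y]]-[[f,x],y]\big)=0.$$
Since $c$ is antisymmetric in its exterior factors, the first operator contributes nothing to \eqref{eq:nakano}.

The second operator sends $v$ to $P[z_b,(1-P)[z_a^*,v]]$. Its matrix entry from $z_d$ to $z_{d'}$ is
$$\big\langle(1-P)[z_a^*,z_d],[z_b^*,z_{d'}]\big\rangle=\sum_s\langle z_a,[z_d,z_s]\rangle\langle z_b,[z_{d'},z_s]\rangle+\delta_{ad}\delta_{bd'}(\beta_a,\beta_b).$$

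Put $c(x,y;v)=\langle\iota_y\iota_xc,v\rangle$ and $c_{akb}=c(z_a,z_k;z_b)$. Substituting the matrix entries in \eqref{eq:nakano} and symmetrizing in $a,b$, we obtain
$$0=\sum_a\frac{\|F_ac\|^2}{|z_a|}+\frac12\sum_{a,k,b}|z_k|\Big(q_{akb}+\sum_s\big(c([z_s,z_a],z_k;z_b)+c([z_s,z_b],z_k;z_a)\big)^2\Big),$$
where
$$q_{akb}=\|c_{akb}\beta_a+c_{bka}\beta_b\|^2-c_{akb}^2(\gamma,\beta_a)-c_{bka}^2(\gamma,\beta_b).$$
We have $q_{akb}=0$ unless $\gamma=\beta_a+\beta_k+\beta_b$. In that case $q_{akb}\ge0$, by Lemma \ref{le:ineq} with the coefficients $(c_{akb},0,c_{bka})$. So every term above vanishes.

\emph{Step 3: conclusion.} For a root vector $x$, let $\bar x$ be the class of its root modulo $\RR\gamma$. The vanishing of all terms, together with the equality case of Lemma \ref{le:ineq}, gives the following identities for root vectors $s,x,y,v\in\n$:
\begin{gather}
c([s,x],y;v)+c(x,[s,y];v)+c(x,y;[s,v])=0,\label{eq:h1}\\
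c([s,x],y;v)=-c([s,v],y;x),\label{eq:h2}\\
c(x,y;v)\,\bar x+c(v,y;x)\,\bar v=0.\label{eq:h3}
\end{gather}
By \eqref{eq:h3} and antisymmetry, $c(x,y;v)\ne0$ implies $\bar x,\bar y\in\RR\bar v$. Since $|I|\ge3$, the classes $\bar e_i,\bar e_j$ are linearly independent for $i\ne j$.

Suppose that $c\ne0$. By \eqref{eq:h1} and induction on the height of the last argument, $c(x,y;e_i)\ne0$ for some $i$ and some root vectors $x,y$. Since $\bar x+\bar y=-\bar e_i$, we may assume that $\bar y\ne0$. Then $\RR\bar y=\RR\bar e_i$.

If $|x|>1$, we may take $x=[e_j,x']$. By \eqref{eq:h2}, $c([e_j,e_i],y;x')\ne0$. Hence $j\ne i$, and $\bar e_i+\bar e_j$ is proportional to $\bar y$. This contradicts the independence of $\bar e_i$ and $\bar e_j$.

So we may take $x=e_j$, and $\bar e_j\in\RR\bar e_i$ forces $j=i$. Now \eqref{eq:h3} reads $2c(e_i,y;e_i)\bar e_i=0$, again a contradiction. Therefore $c=0$.
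\end{proof}

\end{document}
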